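\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Double extensions in characteristic 2]{Double extensions of Lie superalgebras in characteristic 2 via the square of one triangular matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The acronym NIS stands for a non-degenerate invariant symmetric bilinear form. A double extension enlarges a Lie superalgebra with a NIS by two dimensions, one central and one acting as a derivation. In characteristic 2, Benayadi and Bouarroudj constructed such extensions in four theorems, one for each pair of parities of the form and the derivation.

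We prove the four theorems together by squaring one block triangular matrix. Polarizing the result gives the Jacobi identity, and evaluating it on odd elements gives the axiom for the squaring. The converse statements and the isometry criterion also receive short uniform proofs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{NIS-algebras and their double extensions}
Following \cite{BeB}, we speak of a \textit{NIS-Lie (super)algebra} when a Lie (super)algebra comes with a non-degenerate invariant symmetric bilinear form. From such an algebra $(\fa,B)$ and a derivation $D$ preserving $B$, the \textit{double extension} produces another one, on the space $\K x\oplus\fa\oplus\K e$, where $x$ is central and $e$ acts as $D$. For Lie algebras in characteristic 0 the construction is due to Medina and Revoy \cite{MR}. Favre and Santharoubane \cite{FS} studied when two such extensions are isometric.

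\subsection{Superization}
Versions for Lie superalgebras were obtained in \cite{BB, BBB} for even forms, and in \cite{ABB} for odd ones. Garc\'ia-Delgado \cite{G} treats both parities of the form in one statement. The usual proof, of which \cite[\S2]{BKLS} is a concise account, has three stages. One shows that $B(Da,b)$ is a 2-cocycle, lifts $D$ to the resulting central extension, and forms a semidirect sum.

None of these works covers Lie superalgebras in characteristic 2, which carry a \textit{squaring} in addition to the bracket. That case was settled by Benayadi and Bouarroudj \cite[\S\S3.1, 3.2, 4.1, 4.2]{BeB}. They found the extra data required and proved four existence theorems, verifying the axioms in each according to the positions and parities of the arguments. We know of no other proof; the later summary \cite{BLS} keeps the four statements and refers to \cite{BeB} for the arguments.

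\subsection{The method}
Theorem \ref{main} below is the union of these four theorems, with the same hypotheses and the same formulas (see \S\ref{four}). The operator $L_f=[f,\cdot\,]$ on the extension is block triangular, and we compute $L_f^2$ for an \textbf{arbitrary}, not necessarily homogeneous, element $f$. The result, Eq.~\eqref{key}, contains both the Jacobi identity and the axiom for the squaring. No cocycle, intermediate algebra or enumeration of triples of arguments is needed, and nothing is used beyond the definitions.

The ingredients have precedents. Over $\mathbb R$, Baum and Kath \cite[\S2]{BK} used the triangular shape of the adjoint operators of a double extension to compute holonomy. Polarizing a square to get a commutator is standard in characteristic 2. The closest computation is that of Benayadi, Bouarroudj and Hajli \cite[\S3.1]{BBH}. They extend a $p$-structure to a double extension, already known to be a Lie algebra, by finding the $p$th powers of $L_x$, $L_e$ and $L_a$ for $a\in\fa$ and applying a theorem of Jacobson. Here the square of the general $L_f$ proves the Jacobi identity as well. The line showing that $B(Da,Da)=0$ is taken from \cite{BeB}.

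The converse (Proposition \ref{conv}) is the classical reduction to $x^\perp/\K x$, cf.\ \cite{MR} and \cite[\S2]{BKLS}, under the conditions on squares found in \cite{BeB}. It yields the isometry criterion of \cite{BeB} at little cost. We do not revisit the examples of that paper or its section on nilpotent superalgebras.

\subsection{Notation}
The ground field $\K$ is any field of characteristic 2, and dimensions may be infinite. Parity is denoted by $p$. A homogeneous map comes with a specified parity, even if it is zero.

\section{Lie superalgebras in characteristic 2}

\subsection{The squaring}
A \textit{Lie superalgebra} is a $\mathbb Z/2$-graded Lie algebra $\fa=\fa_\ev\oplus\fa_\od$ (in particular, $[a,a]=0$ for all $a$) together with a map $s:\fa_\od\to\fa_\ev$ such that, for all $a,b\in\fa_\od$ and $\lambda\in\K$,
\begin{gather}
s(\lambda a)=\lambda^2s(a),\qquad s(a+b)=s(a)+s(b)+[a,b],\label{S1}\\
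\ad_{s(a)}=\ad_a^2.\label{S2}
\end{gather}
This is equivalent to the definition in \cite[\S2]{BeB}. There the Jacobi identity is postulated only when at least two arguments are even, but polarizing \eqref{S2} gives it when at least two are odd. To \textit{polarize} a map $Q$ means to pass to $Q(a+b)+Q(a)+Q(b)$. In particular, the square of an operator polarizes to the commutator.

Ideals are graded and closed under $s$, and morphisms are even and commute with $s$. A \textit{derivation} is a linear map $D:\fa\to\fa$ satisfying
\begin{equation}\label{der}
[D,\ad_a]=\ad_{Da}\ \text{ for }a\in\fa,\qquad Ds(a)=[a,Da]\ \text{ for }a\in\fa_\od.
\end{equation}
The first condition is the Leibniz rule. Every $\ad_b$ is a derivation, by the Jacobi identity and \eqref{S2}.

\subsection{Bilinear and quadratic forms}
A \textit{NIS} on $\fa$ is a homogeneous non-degenerate bilinear form $B$ such that
\[
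B(a,b)=B(b,a),\qquad B([a,b],c)=B(a,[b,c])\qquad\text{for all }a,b,c\in\fa,
\]
and $B(a,a)=0$ for odd $a$. Since the bracket is symmetric, the invariance condition says that every operator $\ad_b$ is self-adjoint. An \textit{isometry} is an isomorphism of Lie superalgebras preserving the forms. We say that $\fa$ is \textit{irreducible} if it is not an orthogonal direct sum of two non-zero ideals.

A \textit{quadratic form} is a $\K$-valued function $\alpha$ with $\alpha(\lambda a)=\lambda^2\alpha(a)$ whose polarization $B_\alpha$ is bilinear. Note that $B_\alpha(a,a)=0$.

\section{The case where $B$ and $D$ have arbitrary parities}

\subsection{$D$-extensions}
The symbols $[\cdot,\cdot]$, $s$, $B$ and $\ad$ refer to $\fa$. The operations of the extension carry the subscript $\fg$.

\begin{Theorem}[Benayadi and Bouarroudj]\label{main}
Let $(\fa,B)$ be a NIS-Lie superalgebra, and let $D$ be a homogeneous derivation such that
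\begin{equation}\label{alt}
B(Da,a)=0\qquad\text{for all }a\in\fa.
\end{equation}
Put $\fg=\K x\oplus\fa\oplus\K e$, where $p(e)=p(D)$ and $p(x)=p(D)+p(B)$. Suppose that we are given:
\begin{itemize}
\item if $x$ is even, a quadratic form $\alpha$ on $\fa_\od$ with $B_\alpha(a,b)=B(Da,b)$;
\item if $e$ is odd, an element $a_0\in\fa_\ev$ with $D^2=\ad_{a_0}$ and $Da_0=0$;
\item if $x$ is even and $e$ is odd, a scalar $m$;
\item if $x$ and $e$ are both even, a scalar $\beta$.
\end{itemize}
Those of $\alpha,a_0,m,\beta$ that are not given are taken to be $0$. For $f=rx+a+te$ and $g=r'x+b+ue$, where $a,b\in\fa$, set
\begin{align}
[f,g]_\fg&=[a,b]+tDb+uDa+B(Da,b)x,\label{br}\\
s_\fg(f)&=s(a)+tDa+t^2a_0+(\alpha(a)+t^2m)x\quad\text{for $f$ odd},\label{sq}\\
B_\fg(f,g)&=B(a,b)+ru+r't+tu\beta.\label{form}
\end{align}
Then $(\fg,B_\fg)$ is a NIS-Lie superalgebra, and $p(B_\fg)=p(B)$.
\end{Theorem}

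As in \cite{BeB}, the result is called a \textit{$D$-extension} of $\fa$. We refer to $(D,\alpha,a_0,m,\beta)$ as its \textit{data}.

\begin{proof}
We begin with the axioms visible in the formulas. Polarizing \eqref{alt} shows that $D$ is self-adjoint. For homogeneous $a$ and $b$,
\begin{equation}\label{par}
B(Da,b)=0\quad\text{unless}\quad p(a)+p(b)=p(x).
\end{equation}
Hence the bracket \eqref{br} is graded, and it is alternating by \eqref{alt}. The map \eqref{sq} has even values and is homogeneous of degree 2. It polarizes to \eqref{br} because $B_\alpha(a,b)=B(Da,b)$ on $\fa_\od$; for odd $x$ both sides vanish by \eqref{par}. Thus \eqref{S1} holds. The form $B_\fg$ is the orthogonal sum of $B$ and a form with Gram matrix $\left(\begin{smallmatrix}0&1\\1&\beta\end{smallmatrix}\right)$, so it is symmetric, non-degenerate and of parity $p(B)$. For odd $f$ we have $B_\fg(f,f)=B(a,a)+t^2\beta=0$.

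\smallskip
\textit{Invariance.} Write $L_f=[f,\cdot\,]_\fg$ and $T=\ad_a+tD$. The operator $T$ is self-adjoint. Therefore, for $h=r''x+c+we$, the expression
\[
B_\fg(L_fg,h)=B(Tb,c)+uB(Da,c)+wB(Da,b)
\]
is symmetric in $g$ and $h$, as required.

\smallskip
\textit{The square of $L_f$.} With respect to $\fg=\K x\oplus\fa\oplus\K e$, formula \eqref{br} reads
\[
L_f=M(T,Da,0),\qquad\text{where}\quad
M(A,v,\kappa):=\begin{pmatrix}0&B(v,\cdot\,)&\kappa\\0&A&v\\0&0&0\end{pmatrix}.
\]
In particular, $L_x=0$, and $L_z=M(\ad_z,Dz,0)$ for $z\in\fa$. As $T$ is self-adjoint, matrix multiplication gives $M(T,v,0)^2=M(T^2,Tv,B(v,v))$. Using $[D,\ad_a]=\ad_{Da}$, we obtain, for \textit{every} $f\in\fg$,
\begin{equation}\label{key}
L_f^2=M\bigl(\ad_a^2+t\ad_{Da}+t^2D^2,\ \ [a,Da]+tD^2a,\ \ B(Da,Da)\bigr).
\end{equation}

\smallskip
\textit{The Jacobi identity.} Polarize \eqref{key}. The terms $t^2D^2$ and $B(Da,Da)$ are additive in $f$ and drop out, leaving
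\begin{align*}
[L_f,L_g]=M\bigl(&[\ad_a,\ad_b]+t\ad_{Db}+u\ad_{Da},\\
&[a,Db]+[b,Da]+tD^2b+uD^2a,\ \ 0\bigr).
\end{align*}
The right-hand side is $M(\ad_z,Dz,0)=L_z$ for $z=[a,b]+tDb+uDa$. Since $z\equiv[f,g]_\fg$ modulo $\K x$, we get $[L_f,L_g]=L_{[f,g]_\fg}$.

\smallskip
\textit{The axiom \eqref{S2}.} Let $f$ be odd. Then $a$ is odd, and $t=0$ unless $D$ is odd. Put $z=s(a)+tDa+t^2a_0$. By \eqref{S2} in $\fa$, \eqref{der} and the conditions on $a_0$, the first two arguments of $M$ in \eqref{key} are $\ad_z$ and $Dz$, term by term. The third argument vanishes: for even $D$ the element $Da$ is odd, and for odd $D$ we have
\[
B(Da,Da)=B(D^2a,a)=B(a_0,[a,a])=0.
\]
Since $z\equiv s_\fg(f)$ modulo $\K x$, we get $L_f^2=L_z=L_{s_\fg(f)}$.
\end{proof}

For the converse, let $(\fg,B_\fg)$ be any NIS-Lie superalgebra. Call a non-zero homogeneous central element $x\in\fg$ \textit{admissible} if
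\[
B_\fg(x,x)=0,\qquad B_\fg(x,s_\fg(\fg_\od))=0,\qquad\text{and}\quad s_\fg(x)=0\ \text{ if $x$ is odd}.
\]
The element $x$ of a $D$-extension is admissible, by \eqref{br}--\eqref{form}.

\begin{Proposition}\label{conv}
Let $x\in\fg$ be admissible, and let $e$ be any homogeneous element with $B_\fg(x,e)=1$. Then $\fg$ is a $D$-extension of $\fa:=\{x,e\}^\perp\simeq x^\perp/\K x$. Its data are determined by
\begin{equation}\label{data}
\begin{gathered}
Da=[e,a]_\fg,\qquad \alpha(a)=B_\fg(s_\fg(a),e),\qquad \beta=B_\fg(e,e),\\
a_0+mx=s_\fg(e)\quad\text{if $e$ is odd}.
\end{gathered}
\end{equation}
\end{Proposition}

\begin{proof}
The span of $x$ and $e$ is non-degenerate. Hence $\fg=\K x\oplus\fa\oplus\K e$ and $x^\perp=\K x\oplus\fa$, the restriction $B$ of $B_\fg$ to $\fa$ is non-degenerate, and \eqref{form} holds. The space $x^\perp$ contains all squares by assumption, and all brackets because $B_\fg([f,g]_\fg,x)=B_\fg(f,[g,x]_\fg)=0$. As $\K x$ is an ideal, $\fa\simeq x^\perp/\K x$ is a NIS-Lie superalgebra.

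Since $B_\fg([a,e]_\fg,e)=B_\fg(a,[e,e]_\fg)=0$, the map $D$ preserves $\fa$. It is a derivation, being induced by an inner derivation of $\fg$. The $x$-coordinate of an element of $x^\perp$ is its pairing with $e$. For $[a,b]_\fg$ this coordinate is $B(Da,b)$, by invariance, and for $s_\fg(a)$ it is $\alpha(a)$. This gives \eqref{alt} and \eqref{br}. By \eqref{S1} in $\fg$, it also gives \eqref{sq} and shows that $\alpha$ is a quadratic form with $B_\alpha(a,b)=B(Da,b)$.

If $e$ is odd, the identity $[s_\fg(e),f]_\fg=[e,[e,f]_\fg]_\fg$ yields $\ad_{a_0}=D^2$ for $f\in\fa$, and $Da_0=0$ for $f=e$. Finally, parity forces $\alpha=0$ and $m=0$ when $x$ is odd, and $\beta=0$ unless $e$ and $B_\fg$ are both even.
\end{proof}

\subsection{Isometries}
Let $\fg$ and $\tilde\fg=\K\tilde x\oplus\fa\oplus\K\tilde e$ be extensions of $\fa$ as in Theorem \ref{main}, with $p(D)=p(\tilde D)$. An isometry $\fg\to\tilde\fg$ is \textit{adapted} if it maps $\K x\oplus\fa$ onto $\K\tilde x\oplus\fa$ or, equivalently, $\K x$ onto $\K\tilde x$.

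\begin{Theorem}[cf.\ \cite{BeB}]\label{iso}
An adapted isometry $\fg\to\tilde\fg$ exists if and only if there are an isometry $\pi_0$ of $\fa$, a scalar $\lambda\ne0$, and an element $y\in\fa$ of parity $p(D)$ such that
\begin{align*}
\pi_0^{-1}\tilde D\pi_0&=\lambda D+\ad_y,\\
\tilde\alpha\circ\pi_0&=\lambda\alpha+B(y,s(\cdot)),\\
\tilde\beta&=\lambda^2\beta+B(y,y),\\
\intertext{and, when $D$ is odd,}
\pi_0^{-1}\tilde a_0&=\lambda^2a_0+\lambda Dy+s(y),\\
\tilde m&=\lambda^3m+\lambda^2B(y,a_0)+\lambda\alpha(y)+B(y,s(y)).
\end{align*}
\end{Theorem}

\begin{proof}
The pairs of homogeneous elements $x'\in\K x$, $e'\in\fg$ with $B_\fg(x',e')=1$ are
\[
x'=\lambda^{-1}x,\qquad e'=\nu x+y+\lambda e,
\]
with $\lambda$ and $y$ as in the statement, and $\nu=0$ if $B$ is odd. The map $j(b)=b+B(y,b)x'$ sends $\fa$ onto $\{x',e'\}^\perp$. It is an isometry because it induces the identity on $x^\perp/\K x$. Apply Proposition \ref{conv} to $(x',e')$. By \eqref{br} and \eqref{sq},
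\begin{align*}
[e',j(b)]_\fg&\equiv\lambda Db+[y,b]\pmod{\K x},\\
s_\fg(j(b))&=s(b)+\alpha(b)x\quad\text{for $b$ odd},\\
s_\fg(e')&=s(y)+\lambda Dy+\lambda^2a_0+(\alpha(y)+\lambda^2m)x\quad\text{for $e'$ odd}.
\end{align*}
By \eqref{data}, the new $D$ and $a_0$ are read off modulo $\K x$, and the new $\alpha$, $m$, $\beta$ are the pairings of $s_\fg(j(b))$, $s_\fg(e')$, $e'$ with $e'$. So the new data, transported to $\fa$ by $j$, are the five right-hand sides in the statement.

If $\pi$ is an adapted isometry, take $x'=\pi^{-1}\tilde x$, $e'=\pi^{-1}\tilde e$ and $\pi_0=\pi j$. The equalities hold because isometries respect \eqref{data}. Conversely, suppose that they hold, and take $\nu=0$. The linear map $x'\mapsto\tilde x$, $j(b)\mapsto\pi_0b$, $e'\mapsto\tilde e$ matches the two sets of data, hence the structures \eqref{br}--\eqref{form}.
\end{proof}

\begin{Remark}
In the formula for $\tilde m$ stated in the arXiv text of \cite[\S4.3]{BeB}, the last two of our four terms carry an extra factor $\lambda$. The computation that precedes that statement agrees with the formula above.
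\end{Remark}

\section{The cases where $B$ is even and where $B$ is odd}

\subsection{$D_\ev$- and $D_\od$-extensions}\label{four}
The four existence theorems of \cite{BeB} are the following cases of Theorem \ref{main}. For even $B$, our $e$ is denoted there by $x^*$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}\hline
p(B)&p(D)=p(e)&p(x)&\text{data besides $D$}&\text{place in \cite{BeB}}\\ \hline
\ev&\ev&\ev&\alpha,\ \beta&\text{\S3.1}\\ \hline
\ev&\od&\od&a_0&\text{\S3.2}\\ \hline
\od&\od&\ev&\alpha,\ a_0,\ m&\text{\S4.1}\\ \hline
\od&\ev&\od&\text{none}&\text{\S4.2}\\ \hline
\end{array}
\]
Only condition \eqref{alt} is worded differently. In \cite{BeB} it is assumed that $D$ is self-adjoint and, when $x$ is even, that $B(Da,a)=0$ for even $a$. These assumptions follow from \eqref{alt}, and they also imply it. Indeed, self-adjointness makes $a\mapsto B(Da,a)$ additive, so we may take $a$ homogeneous. If $x$ is odd, \eqref{par} applies. If $x$ is even, only odd $a$ remain, and for them $B(Da,a)=B_\alpha(a,a)=0$.

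\subsection{Recognizing a $D$-extension}
The four converse statements of \cite{BeB} amount to finding an admissible element. Let $\fz$ be the center of $\fg$, and put $S=s_\fg(\fg_\od)$.

\begin{Corollary}
A NIS-Lie superalgebra $(\fg,B_\fg)$ is a $D$-extension in each of the following cases:
\begin{enumerate}
\item[(a)] $B_\fg$ is even, $\fg$ is irreducible, $\dim\fg>1$, and $\fz_\ev\cap S^\perp\neq\{0\}$;
\item[(b)] $B_\fg$ is even, and $s_\fg(y)\in S^\perp$ for some non-zero $y\in\fz_\od$;
\item[(c)] $B_\fg$ is odd, and $\fz_\ev\neq\{0\}$;
\item[(d)] $B_\fg$ is odd, and $S^\perp$ contains a non-zero element of $\fz_\od\cup s_\fg(\fz_\od)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We exhibit an admissible $x$; a suitable $e$ then exists by non-degeneracy, and Proposition \ref{conv} applies. Note that $s_\fg(\fz_\od)\subset\fz_\ev$, by \eqref{S2}.

(a) Take any non-zero $x\in\fz_\ev\cap S^\perp$. It is isotropic, since otherwise $\fg=\K x\oplus x^\perp$ would be an orthogonal sum of non-zero ideals.

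(b) If $s_\fg(y)=0$, take $x=y$, which is orthogonal to $S$ by parity. Otherwise take $x=s_\fg(y)\in S\cap S^\perp$.

(c) Any non-zero $x\in\fz_\ev$ is admissible, by parity.

(d) If $s_\fg(\fz_\od)\ne\{0\}$, use (c). Otherwise the given element is odd and central with zero square, hence admissible.
\end{proof}

\begin{Remark}
The condition $\dim\fg>1$ in (a) is tacit in \cite{BeB} and explicit in the restricted analogue \cite{BBH}; it excludes the even line with a non-zero form. Irreducibility, which \cite{BeB} also assumes in (c) and (d), is not needed there.
\end{Remark}

\end{document}
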